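# A finite element 2-complex containing the Regge, MCS and HHJ elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalakrishnan, Hu and Schöberl arranged Sobolev spaces of matrix fields in a 2-complex, as a step toward a common theory of finite elements with tangential-tangential, normal-tangential and normal-normal continuity. This paper develops that finite element theory in every dimension $n$, on shape-regular simplicial meshes of Lipschitz polyhedra of any topology. The discrete spaces consist of these elements together with measures on the mesh skeleton. For degree $r\ge 2n$, a single local, uniformly bounded projection onto them commutes with every operator of the 2-complex. Discrete regular decompositions and Poincaré inequalities hold with mesh-independent constants. Testing each space against the element in the dual position gives a method without penalty parameters for every Hodge–Laplace problem of the Hessian, elasticity and div div complexes and their $n$-dimensional analogues. The method is uniformly stable, converges with high order, and has no spurious eigenvalues.

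## 1. Introduction

The Lagrange, Nédélec and Raviart–Thomas elements were invented one at a time, each with its own analysis. Finite element exterior calculus (FEEC) reduced these analyses to two facts: the spaces form a subcomplex of the de Rham complex, and a uniformly bounded projection onto them commutes with the exterior derivative [AFW06, AFW10]. Stability, error estimates and correct spectra follow.

Matrix-valued elements are still at the earlier stage. Symmetric fields with continuous normal-normal ($nn$) components underlie the HHJ method for plates [Co] and the TDNNS method for elasticity [PS]. Trace-free fields with continuous $nt$ components underlie the MCS method for Stokes flow [GLS]. Symmetric fields with continuous $tt$ components are the Regge elements [Ch, Li]. Gopalakrishnan, Hu and Schöberl [GHS] asked what connects the three families. They placed the associated Sobolev spaces in a commuting diagram in which any three consecutive operators compose to zero, called a 2-complex, and proved regular decompositions and duality for it. Their paper stops short of finite elements.

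Our aim is to establish the two basic facts of FEEC for that diagram, in every dimension, and to draw the consequences. Two examples show what the discrete spaces must look like.

**Example 1.** The Hessian of a continuous piecewise polynomial is a Regge field plus a measure on the facets, with values proportional to $\nu\otimes\nu$, where $\nu$ is the facet normal. The same is true of the symmetric gradient of a Nédélec field. Such a distribution acts on $nn$-continuous fields, so it has a Riesz representative among them. The HHJ and TDNNS methods use the $L^2$ norm of this representative as their energy.

**Example 2.** The operator following the Hessian is the curl of symmetric fields, which drives the linearized Einstein–Bianchi system. On a contractible domain, the curl-free Regge fields are Hessians of $C^1$ splines, whose dimension is sensitive to the mesh geometry. Once facet measures are admitted, the kernel consists of the Hessians of all Lagrange functions. The measures must therefore belong to the discrete spaces.

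### 1.1. Preliminaries and spaces

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded polyhedral domain with Lipschitz boundary. Meshes are simplicial and belong to a shape-regular family, which need not be quasi-uniform. A *face* is a simplex of the mesh of any dimension. We write $h_G$ for the mesh size near a face $G$, $h_{\max}$ for the largest mesh size, and $\lambda_v$ for the hat function of a vertex $v$. The constant in $a\lesssim b$ depends only on $\Omega$, the shape regularity and the polynomial degrees. The $L^2(\Omega)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$.

Tensor symmetries are conveniently described by double forms. Let $\mathbb A=\bigoplus\mathbb A^{p,q}$ be the Euclidean exterior algebra on $2n$ generators $d'x_i$ and $d''x_i$, graded by the number of factors of each kind. A covector $\nu$ has two copies $\nu'$ and $\nu''$ in $\mathbb A$, and *transposition* exchanges them. Put $d'=\sum d'x_i\,\partial_i$ and $d''=\sum d''x_i\,\partial_i$. Let $S$ be the derivation with $S\nu''=\nu'$ and $S\nu'=0$. Its adjoint $S^*$ is the derivation with the roles exchanged. Brackets denote commutators graded by the parity of $p+q$. The operators $d',d''$ anticommute and square to zero, and

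$$[S,d'']=d',\qquad [S^*,d']=d'',\qquad [S,d']=[S^*,d'']=0,\qquad [S,S^*]=p-q. \tag{1.1}$$

Thus $S$ and $S^*$ generate an action of $\mathfrak{sl}_2$. Let $\mathbb W^{p,q}\subset\mathbb A^{p,q}$ be $\ker S$ if $p\ge q$ and $\ker S^*$ if $p\le q$. The orthogonal projection $P$ onto $\mathbb W^{p,q}$ is a polynomial in $S$ and $S^*$.

Let $\mathcal D^{p,q}$ be the space of $\mathbb A^{p,q}$-valued distributions on $\mathbb R^n$ supported in $\bar\Omega$. Let $\mathcal C^{p,q}$ and $\tilde H^s$ be its subspaces of smooth fields and of $H^s(\mathbb R^n)$ fields. Functions on $\Omega$ are extended by zero. *Row $q$* is the complex $(\mathcal D^{\bullet,q},d')$.

Now fix an integer $r$. For a face $G$ of codimension $c$ with orthonormal conormals $\nu_1,\dots,\nu_c$, let $\delta_G$ be its surface measure and put $N_G=\nu_1'\nu_1''\cdots\nu_c'\nu_c''$. Let $U^{p,q}$ consist of the sums

$$\omega=\sum_G\delta_G\,N_G\,\alpha_G, \tag{1.2}$$

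where $\alpha_G$ is a double form on $G$ of bidegree $(p-c,q-c)$ with polynomial coefficients of degree at most $r-p-q+c$. The sum includes the elements ($c=0$) and the boundary faces. The finite element spaces are

$$V^{p,q}=\{\omega\in U^{p,q}:\ d'\omega\in U^{p+1,q}\}. \tag{1.3}$$

This imitates the definitions of [GHS], with $U$ in the role of $\tilde H^{-1}$. We use the scaled norms

$$|h^t\omega|^2=\sum_G h_G^{2t-c}\|\alpha_G\|_{L^2(G)}^2,\qquad |\omega|=|h^0\omega|,$$

also for nonpolynomial $\alpha_G$. In particular $|u|=\|u\|$ for functions.

### 1.2. A diagram connecting the finite element spaces

The 2-complex has the $\mathbb W^{p,q}$-valued fields as its vertices and $Pd'$, $Pd''$ as its arrows. For $n=3$ these are the operators of [GHS], up to constant factors. The spaces $PV^{p,q}$ are then

$$
\begin{array}{ccccccc}
\mathrm{Lagrange}_r&\to&\text{Nédélec}_{r-1}&\to&\mathrm{BDM}_{r-2}&\to&\mathrm{DG}_{r-3}\\
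\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\text{Nédélec}_{r-1}&\to&\mathrm{Regge}_{r-2}^{\,f}&\to&\mathrm{MCS}_{r-3}^{\,f}&\to&\mathrm{DG}_{r-4}^{\,f}\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\mathrm{BDM}_{r-2}&\to&\mathrm{MCS}_{r-3}^{\,f}&\to&\mathrm{HHJ}_{r-4}^{\,fe}&\to&\mathrm{DG}_{r-5}^{\,fe}\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\mathrm{DG}_{r-3}&\to&\mathrm{DG}_{r-4}^{\,f}&\to&\mathrm{DG}_{r-5}^{\,fe}&\to&\mathrm{DG}_{r-6}^{\,fev}
\end{array}
$$

Each name identifies the square-integrable members of the space, with full polynomial degree given by the subscript. Superscripts indicate measures on facets, edges and vertices.

For $0\le\ell<n$, the *$\ell$-th complex* is the path

$$\mathbb W^{0,\ell}\xrightarrow{Pd'}\cdots\xrightarrow{Pd'}\mathbb W^{\ell,\ell}\xrightarrow{d'd''}\mathbb W^{\ell+1,\ell+1}\xrightarrow{d'}\cdots\xrightarrow{d'}\mathbb W^{n,\ell+1}. \tag{1.4}$$

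We denote its differential by $d$ and its finite element spaces by $V^0,\dots,V^n$. For $n=3$ and $\ell=0,1,2$ it is the Hessian, elasticity and div div complex.

We prove that for $r\ge2n$ one bounded projection commutes with the whole diagram, and that the regular decompositions of [GHS] have uniform discrete counterparts (Theorems 4.1 and 4.4). For $r\ge n+\ell+1$, every Hodge–Laplace problem of the $\ell$-th complex is approximated stably, with high order and with the correct spectrum (Theorems 5.3 and 5.4). Lower degrees are not covered, and no uniformity in $r$ is claimed.

The closest earlier results are the following. Christiansen [Ch] proved eigenvalue convergence for the lowest-order Regge element on a three-dimensional torus. The cohomology of lowest-order distributional complexes in two and three dimensions was found in [CHL, HLZ]. Finite elements for double forms in all dimensions were constructed in [BG, HL]. Distributional de Rham complexes and their Poincaré inequalities are treated in [BS, Lic, CLi]. Recent three-dimensional elasticity complexes with additional continuity appear in [CLn, GH]. We know of no earlier stability and convergence theory covering all the complexes (1.4) with $tt$, $nt$ and $nn$ elements, even for $n=3$.

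The kind of current used in (1.3) is not new. These are polynomial instances of the $\delta$-forms of tropical geometry, introduced by Gubler and Künnemann [GK] and characterized in this way by Mihatsch [Mi].

### 1.3. Outline

Section 2 collects the algebra. Section 3 compares each row of the discrete diagram with the continuous one by local operators. Section 4 passes from rows to the 2-complex, and Section 5 analyzes the numerical method.

## 2. Balancing, commutativity, and 2-complex properties

We first make (1.3) explicit. If $H$ is a facet of a face $G$, let $\mu_{GH}$ be the unit conormal of $H$ pointing into $G$. The symbol $\alpha|_H$ means pullback in both slots. The following is the tropical balancing condition [Mi].

**Lemma 2.1.** *The field (1.2) belongs to $V^{p,q}$ if and only if, for every face $H$,*

$$\sum_{G}\mu_{GH}\otimes\alpha_G|_H=0, \tag{2.1}$$

*where $G$ runs over the faces having $H$ as a facet.*

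*Proof.* The factor $N_G$ kills derivatives normal to $G$, so

$$d'(\delta_GN_G\alpha_G)=\delta_GN_G\,d'\alpha_G+\sum_H\delta_H\,\mu_{GH}'N_G\alpha_G .$$

The polynomial degrees on the right are those allowed in $U^{p+1,q}$. Hence $d'\omega\in U$ exactly when each sum $\sum_G\mu'_{GH}N_G\alpha_G$ is divisible by $N_H$. This sum is already divisible by the first-slot factors of $N_H$. It is divisible by the remaining factors if and only if it is annihilated by $e''$ for every conormal $e$ of $H$. Since $e''\mu'_{GH}N_G=-(e\cdot\mu_{GH})N_H$, this is (2.1). ∎

**Theorem 2.2.** *The space $V$ is invariant under $d',d'',S,S^*$ and transposition. The spaces $PV^{p,q}$ form a subdiagram in which every path is a 2-complex. The square-integrable members of $V^{p,q}$ are the piecewise polynomials of degree $r-p-q$ whose pullbacks to facets are single-valued and vanish on $\partial\Omega$.*

*Proof.* Invariance under $d'$ follows from (1.3). The derivations $S,S^*$ annihilate $N_G$ and commute with pullbacks, so they preserve (2.1). Transposition preserves it too. Hence $V$ is invariant under $P$ and under $d''=[S^*,d']$.

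By (1.1), a composition of three arrows can be rewritten as a sum of terms in which three factors $d'$ or $d''$ are adjacent. Such terms vanish. The last assertion is (2.1) for $c=0$. ∎

The next two lemmas turn homotopies for the rows into homotopies for the diagram. For an operator $K$ of bidegree $(-1,-1)$, put

$$\square K=[d',[d'',K]]=d'd''K-d'Kd''+d''Kd'+Kd'd''. \tag{2.2}$$

This operator commutes with $d'$ and $d''$. By (1.1), the map $K\mapsto\square K$ commutes with $[S,\cdot]$ and $[S^*,\cdot]$. Let $K^\natural$ be the $\mathfrak{sl}_2$-invariant component of $K$. It is obtained from $K$ by a polynomial in these two commutators.

**Lemma 2.3.** *Let $\mathcal E$ be a bigraded algebra of operators on $\mathcal D$ containing $I,d',d'',S,S^*$, and let $\mathcal I$ be a bigraded two-sided ideal. Suppose that $I-[d',\kappa']$ and $I-[d'',\kappa'']$ lie in $\mathcal I$ for some $\kappa',\kappa''\in\mathcal E$ of bidegrees $(-1,0)$ and $(0,-1)$. Then $I-\square K\in\mathcal I$ for some $K\in\mathcal E$ that commutes with $S$ and $S^*$.*

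*Proof.* On $\mathcal E/\mathcal I$, the maps $\delta'=[d',\cdot]$ and $\delta''=[d'',\cdot]$ are anticommuting differentials. Both are exact: if $\delta'x=0$, then $x=\delta'(\kappa'x)$, and similarly for $\delta''$.

We recall why an element $x$ killed by both lies in the range of $\delta'\delta''$ (cf. [St]). Use induction on its first degree, which is bounded below. Write $x=\delta'y$. Then $\delta''y$ is killed by both differentials and has smaller first degree, so $\delta''y=\delta''\delta'z$ for some $z$. Hence $y-\delta'z=\delta''w$ for some $w$, and $x=\delta'\delta''w$.

Taking $x=I$ gives $I-\square K\in\mathcal I$. Now replace $K$ by $K^\natural$. ∎

**Lemma 2.4.**

(a) *Let $A\subset A'$ be bigraded subspaces of $\mathcal D$ invariant under $d',d'',S,S^*$. If the inclusion is a homotopy equivalence on rows $\ell$ and $\ell+1$, it is one on the $\ell$-th complex.*

(b) *If $K$ commutes with $S$ and $S^*$, then $\square K=d\kappa+\kappa d$ on the $\ell$-th complex, for some $\kappa$.*

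*In both cases the new operators are finite sums of compositions of the given ones and of $d',d'',S,S^*$.*

*Proof.* The cone of $S$ is the complex with spaces $A^{k,\ell}\oplus A^{k,\ell+1}$ and differential $(u,v)\mapsto(d'u+Sv,-d'v)$. Here $S$ is injective for $k\le\ell$ and surjective for $k\ge\ell$. Cancelling its invertible part is the BGG reduction of [AH, CH]. It gives a chain map $a$ from the $\ell$-th complex into the cone and a chain map $b$ back, with $ba=I$ and $ab$ homotopic to $I$. These maps and the homotopy are built from $d',S,S^*$. The middle operator of the reduced complex is $d'S^{-1}d'$, up to sign. It equals $d'd''$ because $Sd''u=d'u$ when $Su=0$.

An inclusion that is an equivalence on both rows is an equivalence on the cones, by the five lemma in the homotopy category. This proves (a).

For (b), put $K_1=[d'',K]$, so that $[S,K_1]=[d',K]$. Direct computation shows that $(u,v)\mapsto(K_1u+Kv,-K_1v)$ is a null-homotopy of $\square K$ on the cone. Compose it with $a$ and $b$, which commute with $\square K$. ∎

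## 3. Local exactness, smoothing, and homotopy equivalences

Two auxiliary spaces are needed. Let $\mathcal Y^{p,q}$ consist of the fields that are smooth on each closed element and whose pullbacks *in the first slot* are single-valued and vanish on $\partial\Omega$. Let $X^{p,q}\subset\mathcal Y^{p,q}$ be the subspace of piecewise polynomials of degree $r-p-q$. Then $X^{\bullet,q}$ is a standard finite element de Rham complex with values in the constant $q$-forms $\Lambda^q$, and $X\subset V$.

All uniform estimates are recorded by one definition.

**Definition 3.1.** Consider a set of triples consisting of a mesh, a vertex $v$, and a field $u$ of bidegree $(p,q)$ supported within a fixed number of element layers of $v$. The set is *bounded* if the rescaled fields $x\mapsto h_v^{p+q}u(v+h_vx)$ are bounded in the following sense:

- for $\mathcal D$ and its finite element subspaces, in some $H^{-j}(\mathbb R^n)$;
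- for $\mathcal C$, in every $C^j(\mathbb R^n)$;
- for $\mathcal Y$, in every $C^j$ on each element.

A linear map, given for every mesh, is **local** if it takes bounded sets to bounded sets. An **equivalence** is a homotopy equivalence in which all maps and homotopies are local.

Local maps are closed under sums and compositions and include $d',d'',S,S^*$. So the usual rules for homotopy equivalences, and Lemma 2.4, apply to equivalences.

### 3.1. Exactness around a face

Fix $q$ and a face $F$. Let $C^c(F)$ be the space of $\Lambda^q$-valued simplicial chains on the faces $G\supseteq F$ of codimension $c$, with the Euclidean norm. Let $\partial:C^c(F)\to C^{c+1}(F)$ be the boundary operator, with faces not containing $F$ dropped. This complex computes the local homology of the manifold $\bar\Omega$. It is therefore exact for $c>0$. Its cycles in degree zero are the constants if $F\not\subset\partial\Omega$, and zero otherwise.

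Filter the coefficients on $G$ by $\mathcal F^j_G=\Lambda^jG^\perp\wedge\Lambda^{q-j}$, where $G^\perp$ is the conormal space. The boundary operator preserves this filtration. Call a chain of degree $c$ *allowable* if it lies in $\mathcal F^c$.

**Lemma 3.2.**

(a) *In $\mathcal F^j/\mathcal F^{j+1}$, every cycle $z$ of degree $c>j$ is the boundary of a chain of norm $\lesssim|z|$.*

(b) *Every allowable cycle $z$ of degree $c\ge1$ is the boundary of an allowable chain of norm $\lesssim|z|$.*

Part (a) is a variant of the vanishing theorem for Ishida's complex in toric geometry [Od].

*Proof.* Let $G^*$ be the cotangent space of $G$. The quotient in (a) has coefficients $\Lambda^jG^\perp\otimes\Lambda^{q-j}G^*$. The Koszul sequence

$$0\to\Lambda^jG^\perp\to\Lambda^j\to\Lambda^{j-1}\otimes G^*\to\cdots\to\operatorname{Sym}^jG^*\to0$$

is exact and is compatible with passing to subfaces. Tensor it with $\Lambda^{q-j}G^*$. This resolves our coefficients, with length $j$, by direct sums of the coefficient systems $\operatorname{Sym}^iG^*\otimes\Lambda^{q-j}G^*$.

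Fix a vertex $v_0$ of $F$. The forms $d\lambda_v$ with $v\in G\setminus\{v_0\}$ are a basis of $G^*$, and restriction to a subface either keeps or kills each of them. So the complex with coefficients $\operatorname{Sym}^iG^*\otimes\Lambda^{q-j}G^*$ splits according to monomials in these forms. Each summand is the scalar complex $C(F')$, where $F'$ is spanned by $F$ and the vertices occurring in the monomial. These complexes are exact in positive degrees. Shifting dimension along the resolution gives exactness in degrees $c>j$.

Every step of this diagram chase inverts either a Koszul map or the boundary matrix of one of finitely many combinatorial types of stars. The bases $h_Fd\lambda_v$ are uniformly well conditioned. Hence the bound in (a) is uniform.

For (b), write $z=\partial b$ with $|b|\lesssim|z|$. Suppose that $b\in\mathcal F^j$ with $j<c-1$. Then $b$ is a cycle of degree $c-1>j$ in $\mathcal F^j/\mathcal F^{j+1}$. By (a), we can subtract a boundary from $b$ to bring it into $\mathcal F^{j+1}$, keeping the bound. Repeat until $b\in\mathcal F^{c-1}$. ∎

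**Lemma 3.3.** *Let $r\ge n+q$.*

(a) *There is a local projection $Q:\mathcal D^{p,q}\to V^{p,q}$. Bounded sets in $V^{p,q}$ have bounded coefficients after rescaling.*

(b) *Every piecewise polynomial $v$ of bidegree $(p,q)$ and degree $r-p-q$ satisfies*

$$\operatorname{dist}(v,V\cap L^2)^2\lesssim\sum_H h_H\,\big\|[\![\,v|_H]\!]\big\|_{L^2(H)}^2,$$

*where the sum is over all facets and the brackets denote jumps.*

(c) *The inclusion $X^{\bullet,q}\subset V^{\bullet,q}$ is an equivalence.*

*Proof.* Put $a_k=r-q-k$, so that $a_k\ge1$ for $k<n$ and $a_n\ge0$. We use the geometric decomposition of [AFW09]. Each form $\phi\in\mathring{\mathcal P}_{a_k}\Lambda^k(F)$, with vanishing trace on $\partial F$, has an affinely defined extension $\tilde\phi$ to a conforming finite element form of degree $a_k$. This extension has zero trace on all faces not containing $F$. On any face $G$, the extensions from the faces $F\subseteq G$ give a direct sum decomposition of $\mathcal P_{a_k}\Lambda^k(G)$.

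Let $Z^{p,q}$ be the space of sums $\sum_G[G]\wedge\beta_G$. Here $[G]=\pm\delta_G\nu_1'\cdots\nu_c'$ is the current of integration over $G$, and $\beta_G\in\mathcal P_{a_k}\Lambda^k(G)\otimes\Lambda^q$ with $k=p-c$. The map $\phi\otimes z\mapsto\tilde\phi\wedge z$ gives

$$Z^{p,q}=\bigoplus_F\ \bigoplus_{k+c=p}\mathring{\mathcal P}_{a_k}\Lambda^k(F)\otimes C^c(F), \tag{3.1}$$

with uniformly equivalent norms after scaling.

On $Z$ we have $d'=d_0+\partial$. The operator $d_0$ differentiates along each face and preserves $c$. Up to sign, $\partial$ is the boundary operator of $C(F)$ in each block of (3.1). The space $U$ is obtained by keeping the allowable chains, and $d_0$ preserves it. Consequently $V$ is obtained by replacing $C^c(F)$ with

$$\mathcal K^c(F)=\{\text{allowable chains with allowable boundary}\}.$$

Since $d_0$ and $\partial$ anticommute, both preserve $V$. The subspace $X$ is the kernel of $\partial$ in degree $c=0$.

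For (a), choose for each face $G$ smooth test forms dual to a basis of the $G$-terms of $Z$. Support them in a ball of radius comparable to $h_G$ about the barycenter, meeting only faces that contain $G$. Applied to $Z$, these tests form a matrix that is the identity plus a part strictly increasing $c$. It has a local inverse, given by a finite Neumann series. This gives a local projection onto $Z$ and the bound on coefficients. Follow it by the orthogonal projection onto $\mathcal K^c(F)$ in each block.

For (b), let $z\in C^0(F)$ be a block of $v$. The class of $\partial z$ in $\mathcal F^0/\mathcal F^1$ is the corresponding block of the jumps. Lemma 3.2(a), with $j=0$ and $c=1$, gives a chain $b$ bounded by this class such that $z-b\in\mathcal K^0(F)$. Sum over the blocks.

For (c), Lemma 3.2(b) shows that $(V/X,\partial)$ is exact, with uniformly bounded inverses in each block. It thus has a local contraction $\kappa$ lowering $c$ by one. Now

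$$[d',\kappa]=I+[d_0,\kappa]$$

commutes with $d'$, and $[d_0,\kappa]$ is nilpotent because it lowers $c$. Hence $\kappa[d',\kappa]^{-1}$ is a local contraction of $(V/X,d')$. The inclusion $X\subset V$ splits blockwise and has a contractible quotient, so it is an equivalence. ∎

If a local map $A$ from $\mathcal D$ into $\mathcal C$ or $V$ lowers $p+q$ by $j$, then

$$|h^{t-j}Au|\lesssim|h^tu|\qquad\text{for each fixed } t. \tag{3.2}$$

To see this, split $u$ into its terms on individual faces, rescale, and use the finite overlap of their images.

### 3.2. Comparison with distributions

We use de Rham's regularization with a variable radius, as in [CW]. Choose a smooth function $\hat h>0$ on $\mathbb R^n$ that is comparable on $\bar\Omega$ to the local mesh size and satisfies $|\nabla^j\hat h|\lesssim\hat h^{1-j}$. Since $\Omega$ is Lipschitz, there are a smooth compactly supported field $b$ and a number $\eta>0$ such that $x+t(b(x)+\eta y)\in\bar\Omega$ for $x\in\bar\Omega$, $|y|\le1$ and small $t\ge0$. For a small $\epsilon>0$ independent of the mesh, the maps

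$$\Phi_{t,y}(x)=x+t\epsilon\,\hat h(x)\,(b(x)+\eta y),\qquad 0\le t\le1,\quad |y|\le1,$$

are diffeomorphisms. They map $\bar\Omega$ into itself and move its points by at most one layer.

Let $\theta$ be a smooth probability density supported in the unit ball. Let $M$ be the $\theta$-average of the pushforwards by $\Phi_{1,y}$, acting on the first slot. Changing variables from $y$ to $\Phi_{1,y}(x)$ shows that $M$ has a smooth kernel and is a local map $\mathcal D\to\mathcal C$. Cartan's formula gives

$$I-M=[d',\kappa_M], \tag{3.3}$$

where $\kappa_M$ is local on both $\mathcal D$ and $\mathcal C$.

**Theorem 3.4.** *If $r\ge n+q$, the inclusion $V^{\bullet,q}\subset\mathcal D^{\bullet,q}$ is an equivalence.*

*Proof.* By (3.3), $\mathcal C\subset\mathcal D$ is an equivalence.

Let $\mathsf R$ map a form in $\mathcal Y$ to its integrals over the faces not contained in $\partial\Omega$. Let $\mathsf W$ be the Whitney map, so that $\mathsf{RW}=I$. Dupont [Du] constructed an operator $\mathsf s$ on smooth forms on a simplex with $I-\mathsf{WR}=[d',\mathsf s]$. It is affinely defined, continuous in $C^\infty$, and compatible with restriction to faces. Hence it is local on $\mathcal Y$.

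The canonical interpolant $I_X:\mathcal Y\to X$ is a local projection commuting with $d'$ [AFW06]. So $I_X\mathsf s$ serves the same purpose on $X$. The Whitney forms therefore include into both $X$ and $\mathcal Y$ by equivalences, and $X\subset\mathcal Y$ is an equivalence.

Next choose a smooth partition of unity $\chi_v$ on $\bar\Omega$ with $\lambda_v>0$ on $\operatorname{supp}\chi_v$ and $|\nabla^j\chi_v|\lesssim h_v^{-j}$. One is obtained by mollifying the indicator functions of $\{\lambda_v>1/(n+2)\}$ at a small multiple of $h_v$ and normalizing. Replacing $\lambda_v$ by $\chi_v$ in the Whitney forms gives a chain map $\tilde{\mathsf W}$ into $\mathcal C$, as in [Wh]. The map $x\mapsto\sum_v\chi_v(x)v$ preserves every face and has degree one on it, so $\mathsf R\tilde{\mathsf W}=I$. Therefore, on $\mathcal Y$,

$$I-\tilde{\mathsf W}\mathsf R=(I-\mathsf{WR})(I-\tilde{\mathsf W}\mathsf R)=[d',\mathsf s(I-\tilde{\mathsf W}\mathsf R)].$$

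The inclusion $\mathcal C\subset\mathcal Y$ thus has a right homotopy inverse. It has the left homotopy inverse $M$, so it is an equivalence.

It follows in turn that $\mathcal Y\subset\mathcal D$ and $X\subset\mathcal D$ are equivalences. Lemma 3.3(c) completes the proof. ∎

## 4. Commuting projections, regular decompositions, and Poincaré inequalities

### 4.1. One projection for the whole diagram

**Theorem 4.1.** *If $r\ge2n$, there is a local projection $\Pi:\mathcal D\to V$ that commutes with $d',d'',S,S^*$, and hence with every arrow of the 2-complex. If $r\ge n+\ell+1$, the $\ell$-th complex has a local projection $\Pi$ onto $V^\bullet$ that commutes with $d$. In both cases*

$$|\Pi u|\lesssim\|u\|\qquad\text{for all }u\in L^2 .$$

*Proof.* First consider a single complex, with differential $d$, for which $V\subset\mathcal D$ is an equivalence and has a local linear retraction $Q$. There are then a chain map $\pi:\mathcal D\to V$ and homotopies with

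$$I-\pi=[d,\kappa_1]\ \text{ on }\mathcal D,\qquad I-\pi=[d,\kappa_2]\ \text{ on }V,$$

where $\kappa_2$ maps $V$ into $V$. The operator $\pi_1=\pi+[d,\kappa_2Q]$ is a commuting projection onto $V$. Moreover, $\kappa=(\kappa_1-\kappa_2Q)(I-\pi_1)$ vanishes on $V$ and satisfies

$$I-\pi_1=[d,\kappa]. \tag{4.1}$$

If $r\ge n+\ell+1$, Theorem 3.4 and Lemma 2.4(a) let us apply this to the $\ell$-th complex, with retraction $PQ$. That proves the second assertion.

If $r\ge2n$, then (4.1) holds for every row and, by transposition, for every column. Apply Lemma 2.3 to the algebra of local operators preserving $V$ and the ideal of those with range in $V$. We obtain $K$ such that $I-\square K$ has range in $V$. Since $KQ$ belongs to the ideal, we may replace $K$ by $(K(I-Q))^\natural$, which vanishes on $V$. Then $\Pi=I-\square K$ has range in $V$, is the identity on $V$, and commutes with all four operators.

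The bound is (3.2). ∎

### 4.2. Smoothing and regular decompositions

Two more applications of Lemma 2.3 supply the remaining operators.

**Lemma 4.2.** *There is a local operator $K$ on $\mathcal D$, commuting with $S$ and $S^*$, such that $E=I-\square K$ is a local map $\mathcal D\to\mathcal C$ with the following property. Let $1\le s\le r+1$ be an integer, let $w\in H^s(\Omega)$, and let $w_h$ be its Scott–Zhang interpolant of degree $\max(s-1,1)$. Then*

$$|(E\omega,w)-\langle\omega,w_h\rangle|\lesssim|h^s\omega|\,\|w\|_{H^s}\qquad\text{for }\omega\in U. \tag{4.2}$$

*Proof.* Apply Lemma 2.3 to the operators that are local on both $\mathcal D$ and $\mathcal C$, with the ideal of local maps $\mathcal D\to\mathcal C$. Its hypotheses are (3.3) and the transposed identity. This gives $K$.

Choose $\vartheta\in C_c^\infty(\tfrac12,1)$ with $\int\vartheta(t)t^j\,dt=\delta_{j0}$ for $0\le j\le r$. Define $L$ componentwise by

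$$\langle Lu,\varphi\rangle=\Big\langle u,\iint\vartheta(t)\theta(y)\,\varphi\circ\Phi_{t,y}\,dy\,dt\Big\rangle .$$

Then $L$ belongs to the ideal and commutes with $S,S^*$. Also, $u-Lu$ annihilates polynomials of degree at most $r$. Replace $K$ by $(I-L)K$. By (2.2), $u-Eu$ now annihilates these polynomials as well.

Write $\omega=\sum_G\omega_G$ as in (1.2). Let $\pi_G$ be a polynomial of degree $s-1$ approximating $w$ on a patch containing $G$ and the support of $E\omega_G$. Then

$$(E\omega,w)-\langle\omega,w_h\rangle=\sum_G\big[(E\omega_G,w-\pi_G)+\langle\omega_G,\pi_G-w_h\rangle\big].$$

Now (4.2) follows from (3.2), an inverse estimate, the Bramble–Hilbert lemma, and the finite overlap of the patches. ∎

On the $\ell$-th complex, define the $L^2$ domain of $d$ to be the set of $u\in L^2(\Omega)$ with $du\in L^2(\mathbb R^n)$. This imposes essential boundary conditions. Let $d^+$ be the Moore–Penrose inverse of $d$. The next lemma restates, in the form we need, the continuous theory of [GHS, AH, CH].

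**Lemma 4.3.** *There are operators $\Gamma:\tilde H^s\to\tilde H^{s+2}$ and $R:\tilde H^s\to\tilde H^t$, bounded for all $s$ and $t$, with $I=\square\Gamma+R$. On each complex (1.4), $d$ has closed range and $d^+$ is compact. The inclusion of the $L^2$ domain complex in $\mathcal D$ is an isomorphism on cohomology.*

*Proof.* Costabel and McIntosh [CM, Theorem 4.6] give a homotopy for the exterior derivative, modulo infinitely smoothing operators, that maps $\tilde H^s$ to $\tilde H^{s+1}$ for all $s$. Apply Lemma 2.3 to the operators whose components of bidegree $(a,b)$ map $\tilde H^s$ to $\tilde H^{s-a-b}$ for all $s$, with the ideal of infinitely smoothing operators. This gives $\Gamma$ and $R$.

By Lemma 2.4(b), $I=d\gamma+\gamma d+R$ on the $\ell$-th complex, where $\gamma$ gains as many derivatives as the order of the $d$ it inverts. If $u$ is in the domain and orthogonal to $\ker d$, it is the orthogonal projection of $\gamma du+Ru$. Rellich's theorem gives closed range and compactness.

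Finally, a closed distribution $u$ is cohomologous to $Ru$. If $u=dv$ with $u\in L^2$ and $v\in\mathcal D$, then $u=d(\gamma u+Rv)$. These two facts prove the last assertion. ∎

For $\omega\in U$, define the discrete counterpart of the $\tilde H^{-1}$ norm by

$$\|\omega\|_{-1,h}=|h\omega|+\sup_\varphi\frac{\langle\omega,\varphi\rangle}{\|\varphi\|_{H^1(\Omega)}},$$

where $\varphi$ runs over continuous piecewise linear fields. The following theorem is the discrete form of [GHS, Theorems 3.4, 3.7 and 3.10]. It has the shape used for auxiliary space preconditioning in [HX].

**Theorem 4.4.** *Let $r\ge2n$. Every $\omega\in V^{p,q}$ can be decomposed, linearly in $\omega$, as*

$$\omega=\omega_0+d'\omega_1+d''\omega_2+d'd''\omega_3,\qquad\omega_i=\Pi z_i+\tilde\omega_i,$$

*with $z_i\in H^1_0(\Omega)$, $\tilde\omega_i\in V$ and*

$$\sum_{i=0}^3\big(\|z_i\|_{H^1}+|h^{-1}\tilde\omega_i|\big)\lesssim\|\omega\|_{-1,h}+\|d'\omega\|_{-1,h}+\|d''\omega\|_{-1,h}+\|d'd''\omega\|_{-1,h}.$$

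*Proof.* Since $\Pi$ and $E$ commute with $d'$ and $d''$,

$$\omega=\Pi E\omega+\Pi(\square K)\omega=\square\big(\Pi\Gamma E+\Pi K\big)\omega+\Pi RE\omega .$$

Expand by (2.2). Each $z_i$ is $\pm\Gamma E\xi$ and each $\tilde\omega_i$ is $\pm\Pi K\xi$, where $\xi$ is one of $d'd''\omega$, $d''\omega$, $d'\omega$, $\omega$. The term $RE\omega$ is added to $z_0$.

Since $\tilde H^{-1}=H^1(\Omega)^*$, inequality (4.2) with $s=1$ gives $\|E\xi\|_{\tilde H^{-1}}\lesssim\|\xi\|_{-1,h}$. By Lemma 4.3, this bounds the $z_i$. By (3.2), $|h^{-1}\Pi K\xi|\lesssim|h\xi|$. ∎

From now on we fix $\ell$ and assume only that $r\ge n+\ell+1$. Lemma 2.4(b), Theorem 4.1 and (3.2) give an operator $\Theta$ on $V^\bullet$ with

$$\omega=\Pi E\omega+d\Theta\omega+\Theta d\omega,\qquad|\Theta\omega|\lesssim h_{\max}|\omega|. \tag{4.3}$$

**Corollary 4.5.** *The complex $V^\bullet$ has the same cohomology as the $L^2$ domain complex. For each $\omega\in V^k$ there is $\xi\in V^k$ with $d\xi=d\omega$ and $|\xi|\lesssim|d\omega|$.*

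*Proof.* Both complexes have the cohomology of $\mathcal D$, by Theorem 3.4 and Lemmas 2.4(a) and 4.3. Put

$$\xi=\Pi d^+Ed\omega+\Theta d\omega .$$

Then $d\xi=\Pi Ed\omega+d\Theta d\omega=d\omega$ by (4.3). The bound follows from the boundedness of $\Pi$, $d^+$, $E$ and $\Theta$. ∎

## 5. Duality and convergence

### 5.1. Testing against the dual element

Let $V^k$ have bidegree $(p,q)$, and fix

$$m\ge r+1-\max(p,q).$$

Let $\Sigma^k$ be the space of $\mathbb W^{p,q}$-valued piecewise polynomials of degree $m$ whose contraction with $\nu'\nu''$ is single-valued on every interior facet. For $n=3$, the bidegrees $(1,1)$, $(2,1)$ and $(2,2)$ give the HHJ, MCS and Regge elements respectively. This is the pairing of positions found in the duality theorem of [GHS].

The pairing

$$\langle\omega,\tau\rangle=\sum_G\int_G(N_G\alpha_G)\cdot\tau,\qquad\omega\in V^k,\ \tau\in\Sigma^k,$$

is well defined. Indeed, $N_G$ is divisible by $\nu'\nu''$ for every facet containing $G$, and the elements around $G$ are connected through such facets. Define $J:V^k\to\Sigma^k$ and a discrete inner product by

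$$(J\omega,\tau)=\langle\omega,\tau\rangle\quad\text{for all }\tau\in\Sigma^k,\qquad(\omega,\xi)_h=(J\omega,J\xi). \tag{5.1}$$

**Lemma 5.1.** *The norm $\|\omega\|_h=\|J\omega\|$ satisfies $|\omega|\lesssim\|\omega\|_h\lesssim|\omega|$ on $V^k$.*

*Proof.* The upper bound follows from inverse trace inequalities.

For the lower bound assume $q\ge p$. The other case is obtained by transposition. Let $G$ have codimension $c$, and let $A$ and $B$ be sets of $n-p$ and $n-q$ of its vertices. Define the polynomial $f_{AB}$ on $G$ as the coefficient of the unit volume double form in $\alpha_G\,d'\lambda_A\,d''\lambda_B$. Extend it as a homogeneous polynomial in the $\lambda_v$, $v\in G$, and put

$$\sigma_G=\sum_{A,B}\Big(\prod_{v\in G\setminus A}\lambda_v\Big)f_{AB}\,d'\lambda_A\,d''\lambda_B .$$

This field has degree $(p-c+1)+(r-p-q+c)=r-q+1\le m$. Its pullbacks are single-valued and vanish on every face not containing $G$.

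Let $\tau_G$ be $P$ applied to the Hodge dual of $\sigma_G$ in $\mathbb A$. Contraction with $\nu'\nu''$ commutes with $S$ and $S^*$, so $\tau_G\in\Sigma^k$. Since $P\omega=\omega$, the contribution of $G$ to $\langle\omega,\tau_G\rangle$ is, up to sign,

$$\sum_{A,B}\int_G f_{AB}^2\prod_{v\in G\setminus A}\lambda_v .$$

This is positive definite in $\alpha_G$. After normalizing $\tau_G$, scaling gives $\|\tau_G\|\lesssim|\omega_G|$ and a contribution $\gtrsim|\omega_G|^2$. All other contributions come from faces strictly containing $G$.

Let $\omega^{(c)}$ be the part of $\omega$ of codimension $c$. Testing with the sum of the $\tau_G$ of that codimension gives

$$|\omega^{(c)}|\lesssim\|J\omega\|+\sum_{c'<c}|\omega^{(c')}| .$$

Induction on $c$ finishes the proof. ∎

Consistency is measured by two seminorms of a $\mathbb W^{p,q}$-valued field $w\in L^2$:

$$e_0(w)=\sup_{\xi\in V^k}\frac{|(E\xi-J\xi,w)|}{\|\xi\|_h},\qquad e(w)=e_0(w)+\|J\Pi w-w\| .$$

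By their definition,

$$|(\Pi w,\xi)_h-(w,E\xi)|\le e(w)\|\xi\|_h. \tag{5.2}$$

**Lemma 5.2.** *We have $e(w)\lesssim\|w\|$, and $e(w)\to0$ as $h_{\max}\to0$, uniformly on compact subsets of $L^2$. If $w\in H^s(\Omega)$ for an integer $1\le s\le r-p-q+1$, then*

$$e_0(w)\lesssim h_{\max}^s\|w\|_{H^s}.$$

*The same bound holds for $e(w)$ if $w$ also lies in the domain of $d$.*

*Proof.* The first bound follows from the boundedness of $\Pi$, $E$ and $J$. The interpolant $w_h$ of Lemma 4.2 lies in $\Sigma^k$, so

$$(E\xi-J\xi,w)=(E\xi,w)-\langle\xi,w_h\rangle-(J\xi,w-w_h).$$

The estimate for $e_0$ now follows from (4.2).

On square-integrable members of $V^k$, the map $J$ is the $L^2$ projection onto $\Sigma^k$, and $\Pi$ is the identity. Therefore

$$\|J\Pi w-w\|\lesssim\operatorname{dist}(w,V^k\cap L^2)+\operatorname{dist}(w,\Sigma^k).$$

The last term is at most $\|w-w_h\|$. For the other, apply Lemma 3.3(b) to the elementwise polynomial approximation of $w$, and then apply $P$. The trace inequality gives the stated order, provided that $w|_H=0$ on boundary facets $H$.

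It remains to check this condition when $dw\in L^2(\mathbb R^n)$. It is empty if $p=n$. If $d=d'd''$, the vanishing of the double layer on $H$ gives $\nu'\nu''w=0$, which is the condition. Otherwise the vanishing of the single layer gives $P(\nu'w)=0$. For $p\ge q$ this means $\nu'w=0$. For $p<q$, the relations (1.1) give

$$P(\nu'w)=\nu'w-\frac{S(\nu''w)}{q-p+1},\qquad\text{so that}\qquad\nu''P(\nu'w)=\frac{q-p}{q-p+1}\,\nu''\nu'w .$$

Again $\nu'\nu''w=0$.

Convergence on compact sets follows from the uniform bound and the density of $C_c^\infty(\Omega)$. ∎

### 5.2. The Hodge–Laplace problem

Let $f\in L^2$ be given in the $k$-th position of the $\ell$-th complex. The mixed Hodge–Laplace problem [AFW10] seeks $\sigma$ and $u$ in the domains of $d$, and a harmonic field $z$, with

$$(\sigma,\tau)-(u,d\tau)=0,\qquad(d\sigma,v)+(du,dv)+(z,v)=(f,v),\qquad(u,y)=0$$

for all test fields $\tau,v$ and all harmonic $y$. Let $\mathfrak H_h$ be the space of closed fields in $V^k$ that are $(\cdot,\cdot)_h$-orthogonal to $dV^{k-1}$. The method seeks $(\sigma_h,u_h,z_h)\in V^{k-1}\times V^k\times\mathfrak H_h$ with

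$$
\begin{aligned}
(\sigma_h,\tau)_h-(u_h,d\tau)_h&=0,\\
(d\sigma_h,v)_h+(du_h,dv)_h+(z_h,v)_h&=(f,Jv),\\
(u_h,y)_h&=0,
\end{aligned}\tag{5.3}
$$

for all $(\tau,v,y)$ in the same space. The operators $\Pi$ and $E$ are used only in the analysis.

For $n=3$, $k=0$ and $\ell=0,1,2$, the field $Jdu_h$ is the stress variable of an HHJ, TDNNS or MCS discretization, respectively. Our condition on $m$ makes its degree one higher than is customary. The cases $k\ge1$ include the curl, incompatibility and sym curl problems.

**Theorem 5.3.** *Let $r\ge n+\ell+1$. Problem (5.3) is uniquely solvable, and its inf-sup constant in the graph norms is bounded below independently of the mesh. If $u_B$ denotes the projection of $u$ onto the range of $d$, then*

$$
\begin{aligned}
\|\sigma-J\sigma_h\|+\|d\sigma-Jd\sigma_h\|&+\|u-Ju_h\|+\|du-Jdu_h\|+\|z-Jz_h\|\\
&\lesssim e(\sigma)+e(d\sigma)+e(u)+e(du)+e(z)+e(u_B)+e_0(f).
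\end{aligned}
$$

*In particular, the method converges for every $f\in L^2$. Let $(p,q)$ be the bidegree of $du$, or of $u$ if $k=n$. If the seven fields on the right lie in $H^s$ for an integer $1\le s\le r-p-q+1$, the error is $O(h_{\max}^s)$.*

*Proof.* By [AFW10, Theorem 3.2], the inf-sup constant of the mixed problem on a closed Hilbert complex depends only on its Poincaré constant. For $(V^\bullet,(\cdot,\cdot)_h)$, that constant is uniformly bounded by Corollary 4.5 and Lemma 5.1.

We estimate the residual of the interpolated solution, in the manner of the third Strang lemma [DD]. The field $\Pi z$ is closed, so $\Pi z=\hat z+d\tau_0$ with $\hat z\in\mathfrak H_h$. Since $(z,dE\tau_0)=0$, inequality (5.2) gives

$$\|d\tau_0\|_h^2=(\Pi z,d\tau_0)_h\le e(z)\|d\tau_0\|_h .$$

Hence $\|\Pi z-\hat z\|_h\le e(z)$.

Insert $(\Pi\sigma,\Pi u,\hat z)$ into (5.3), and subtract the first two continuous equations tested with $E\tau$ and $Ev$. Both $\Pi$ and $E$ commute with $d$, so (5.2) applies to each term. The first residual is at most

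$$e(\sigma)\|\tau\|_h+e(u)\|d\tau\|_h .$$

The second is at most

$$\big(e(d\sigma)+2e(z)+e_0(f)\big)\|v\|_h+e(du)\|dv\|_h .$$

For the third equation, let $y\in\mathfrak H_h$. The field $\Pi u_B$ is exact, so it is orthogonal to $y$. The field $u-u_B$ is orthogonal to $\ker d$, which contains $Ey$. Therefore

$$|(\Pi u,y)_h|\le e(u-u_B)\|y\|_h .$$

Stability now bounds $(\sigma_h-\Pi\sigma,\,u_h-\Pi u,\,z_h-\hat z)$ in the graph norms. The triangle inequality and Lemma 5.2 give the assertions. ∎

### 5.3. The spectrum

The map $J$ is an isometry from $(V^k,(\cdot,\cdot)_h)$ into $L^2$. Let $J^*$ be its adjoint, and let $d_h^+$ be the Moore–Penrose inverse of $d$ on $V^\bullet$.

**Theorem 5.4.** *Let $r\ge n+\ell+1$. As $h_{\max}\to0$,*

$$\|Jd_h^+J^*-d^+\|_{L^2\to L^2}\to0 .$$

*Consequently, in every position of the complex, the eigenvalues of the discrete Hodge Laplacian converge with their multiplicities to those of the continuous one. The eigenspaces converge in $L^2$, and there are no spurious eigenvalues.*

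*Proof.* Let $\|f\|\le1$ and $\omega=d_h^+J^*f$. Then $\omega$ is orthogonal to the closed discrete fields, and $d\omega$ is the orthogonal projection of $J^*f$ onto the exact ones. In particular $\|d\omega\|_h\le1$.

Put $w=d^+Ed\omega$. Since $d^+$ is compact, $w$ lies in a compact set independent of $f$ and of the mesh. By (4.3), the field

$$\zeta=\omega-\Pi w-\Theta d\omega$$

is closed. Thus $(\omega,\zeta)_h=0$ and $(w,E\zeta)=0$. By (5.2) and (4.3),

$$\|\zeta\|_h^2=-(\Pi w+\Theta d\omega,\zeta)_h\lesssim\big(e(w)+h_{\max}\big)\|\zeta\|_h .$$

It follows that $\|J\omega-w\|\lesssim e(w)+h_{\max}$.

To compare $w$ with $d^+f$, let $\|g\|\le1$ and $y=(d^+)^*g$. This field lies in the range of $d$ and in a fixed compact set. Since $\Pi y$ is exact, $(d\omega,\Pi y)_h=(f,J\Pi y)$. Therefore

$$(w-d^+f,g)=(Ed\omega-f,y)=\big[(Ed\omega,y)-(d\omega,\Pi y)_h\big]+(f,J\Pi y-y),$$

and the right side is at most $2e(y)$ in absolute value. By Lemma 5.2, $e(w)$ and $e(y)$ tend to zero uniformly in $f$ and $g$. This proves the norm convergence.

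The Green operator of the Hodge Laplacian is $d^+(d^+)^*+(d^+)^*d^+$, with $d^+$ taken in the two adjacent positions. The same formula holds in the discrete complex, and $J^*J=I$. Hence the discrete Green operators, transported to $L^2$ by $J$, converge in norm to the continuous one. These operators are compact and self-adjoint, so their nonzero eigenvalues and eigenspaces converge.

The zero eigenvalue has the correct multiplicity by Corollary 4.5. Its eigenspace converges because $\|z-J\hat z\|\le2e(z)$ for every harmonic $z$, as in the proof of Theorem 5.3. ∎
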